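\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\lie[1]{\mathfrak{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\qdiv}{\operatorname{qdiv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qtr}{\operatorname{qtr}}
\newcommand{\grt}{\lie{grt}}
\newcommand{\krv}{\lie{krv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{thm}{subsection}
\numberwithin{equation}{section}

\begin{document}

\title{Divergence in depth 2 without counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grothendieck-Teichm\"uller Lie algebra $\grt_1$ embeds in the Kashiwara-Vergne Lie algebra $\krv$. Alekseev, Lachowska and Raphael proved that this embedding is surjective in depth 2 by matching two dimension formulas. We give a short direct proof. The depth 2 part of an element of $\krv$ is a polynomial in variables $a,b,c$ with $a+b+c=0$. We expand it in the differences $a^i(b^j-c^j)$ and average over cyclic permutations of the variables, which turns each difference into a bracket of Soul\'e elements. The theorem of Ihara-Takao and Goncharov, an input of the earlier proofs, becomes a corollary.

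We also give a short proof that the super-divergence and the $q$-divergence are injective on $\grt_1$ in depth 2.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara and Vergne \cite{KV} showed that the Duflo isomorphism would follow from a property of the Campbell-Hausdorff series, which was later established in \cite{AM} and \cite{AT}. The infinitesimal symmetries of their problem form a Lie algebra $\krv$ of derivations of the free Lie algebra on $x$ and $y$. Alekseev and Torossian \cite{AT} embedded Drinfeld's Lie algebra $\grt_1$ in $\krv$, and conjectured that
\[ \krv \cong \K t \oplus \grt_1 \]
with $t$ of weight one. Counting the letters $y$ gives the depth filtration on both sides, so the conjecture can be examined one depth at a time.

The main theorem of Alekseev, Lachowska and Raphael \cite{ALR} settles depth 2 in all weights. Their proof compares two numbers. A character computation for the dihedral group of order 12 bounds the dimension of $\krv$ from above. The theorem of Ihara-Takao \cite{Ih} and Goncharov \cite{G}, which counts the relations among brackets of the Soul\'e elements $\sigma_3,\sigma_5,\ldots$ modulo depth 3, bounds the dimension of $\grt_1$ from below. A second route, suggested by Schneps and recorded in \cite{ALR}, passes through the double shuffle Lie algebra. Furusho, Komiyama, Raphael and Schneps \cite{FKRS} reach depth 3 in this way, again by quoting the known dimensions. In weights up to 29, the whole conjecture has been checked on a computer by Naef and Willwacher \cite{NW}.

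We prove the depth 2 theorem by writing down a preimage. The leading part of an element of depth 2 is a polynomial $p(a,b)$. With $c=-a-b$, the divergence condition shows that $p$ has even degree and is alternating in $a,b,c$. Antisymmetry in $b,c$ allows us to write $p$ as a combination of the polynomials $a^i(b^j-c^j)$ with $i,j$ even, by removing one leading term after another. The cyclic sum of $a^i(b^j-c^j)$ is the polynomial of the Ihara bracket $\{\sigma_{i+1},\sigma_{j+1}\}$, and the cyclic sum of $p$ is $3p$. This is the entire argument; it occupies Sections \ref{translation}--\ref{surjection}. It needs neither of the two dimension formulas. We quote only the embedding of \cite{AT}, which the statement presupposes, and Drinfeld's results that $\grt_1$ is a Lie algebra and contains the $\sigma_m$. The earlier proofs use these as well.

Several of the ingredients are known. The polynomial notation and the formula for the bracket are standard in the work of \'Ecalle \cite{Ec}, Schneps \cite{S} and Brown \cite{Br}, and the functional equations for $p$ are those of \cite{ALR}. We derive what we need. The closest predecessor of the key step is the work of Luque, Novelli and Thibon \cite{LNT}. They invert the same difference operator by means of Bernoulli numbers, and express certain ordinary brackets through Ihara brackets. This gives them relations among the latter, whose completeness they deduce from the Ihara-Takao theorem. A related spanning theorem for formal double zeta values is due to Gangl, Kaneko and Zagier \cite[Theorem 2]{GKZ}. Our contribution is to apply the inversion to the unknown polynomial $p$ itself and then to average. We have not found this argument in the literature.

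The second theorem of \cite{ALR} states that the $q$-divergence, for a root of unity $q\neq 1$, is injective on $\grt_1$ in depth 2. In Section \ref{qsection} we prove it by observing that an element of the kernel would give a polynomial in one variable whose roots have mean $0$ and also mean $1/2$.

\section{Tangential derivations and their divergences.}

\subsection{Weight, depth and the divergence.}
Let $\K$ be a field of characteristic zero. We write $\lie{lie}_2\subset{\rm Ass}_2$ for the free Lie algebra and the free associative algebra on $x,y$ over $\K$, completed with respect to the total degree, or {\em weight}. An element has {\em depth at least $d$} if each of its words contains at least $d$ letters $y$. For a subspace $V$ of $\lie{lie}_2$, such elements form a subspace $V^{(d)}$. Throughout the paper, $\equiv$ denotes equality modulo terms with at least three letters $y$.

Let $\tr$ be the projection of ${\rm Ass}_2$ to the space of cyclic words. For $A\in{\rm Ass}_2$ without constant term, define $\partial_xA$ and $\partial_yA$ by $A=(\partial_xA)x+(\partial_yA)y$. A pair $(A,B)$ of elements of $\lie{lie}_2$ gives the {\em tangential derivation} $x\mapsto[x,A]$, $y\mapsto[y,B]$. Its {\em divergence} is
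\[ \ddiv(A,B)=\tr(x\,\partial_xA+y\,\partial_yB). \]

\subsection{The $q$-divergence.}
Let $q\in\K$ be a root of unity of order $l$. Following \cite{ALR}, in each weight divisible by $l$ we let $\qtr$ be the projection of ${\rm Ass}_2$ to its quotient by the linear relations $xW=qWx$ and $yW=qWy$, where $W$ is a word. In these weights we put
\[ \qdiv(A,B)=\qtr(x\,\partial_xA+y\,\partial_yB). \]
The case $q=-1$ is called the super-divergence. These maps appear only in Section \ref{qsection}.

\section{The Lie algebras $\grt_1$ and $\krv$.}

\subsection{The Ihara bracket and the Soul\'e elements.}
For $\psi\in\lie{lie}_2$, let $D_\psi$ be the derivation $x\mapsto0$, $y\mapsto[y,\psi]$. The {\em Ihara bracket}
\[ \{\psi,\phi\}=D_\psi\phi-D_\phi\psi+[\psi,\phi] \]
is homogeneous for the weight and for the $y$-degree. The space $\grt_1$ consists of the $\psi\in\lie{lie}_2$ which satisfy
\begin{equation}\label{hex}
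\psi(x,y)+\psi(y,x)=0,\qquad \psi(x,y)+\psi(y,z)+\psi(z,x)=0
\end{equation}
for $z=-x-y$, together with the pentagon equation of \cite{Dr}. The pentagon equation enters only through the two theorems quoted in this section.

\begin{thm}[{Drinfeld \cite[Sections 5 and 6]{Dr}}]\label{drinfeld}
The space $\grt_1$ is a Lie algebra under the Ihara bracket. For every odd $m\geq3$ it contains an element $\sigma_m$ of weight $m$ such that $\sigma_m-\ad_x^{m-1}y$ has depth at least $2$.
\end{thm}

We fix such elements $\sigma_m$ and call them the Soul\'e elements.

\subsection{Two presentations of $\krv$.}
The Lie algebra $\krv$ consists of the pairs $(A,B)$ such that, for some power series $f$,
\[ [x,A]+[y,B]=0,\qquad \ddiv(A,B)=\tr\big(f(x)+f(y)-f(x+y)\big). \]
Its weight one part is spanned by $t=(y,x)$.

\begin{thm}[{Alekseev-Torossian \cite[Theorem 4.1]{AT}}]\label{embedding}
The formula
\[ \nu(\psi)=\big(\psi(-x-y,x),\ \psi(-x-y,y)\big) \]
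defines an embedding of Lie algebras $\nu:\grt_1\to\krv$.
\end{thm}

The theorem of \cite{ALR} is stated in coordinates in which $\nu$ becomes an inclusion. Let $\theta$ be the involution $x\mapsto-x-y$, $y\mapsto y$ of ${\rm Ass}_2$; it preserves the depth. To $(A,B)\in\krv$ we attach $\psi=\theta(B)$. This element determines $(A,B)$, because $\ad_x$ is injective on Lie elements of weight at least 2. The resulting copy of $\krv$ inside $\lie{lie}_2$ is denoted by $\krv'$. Here $t$ corresponds to $-x-y$ and $\nu(\psi)$ corresponds to $\psi$, so that $\grt_1\subset\krv'$.

Let us rewrite the equations in weight $k\geq2$. The first one becomes $[y,\psi]\in{\rm im}(\ad_{x+y})$. Applying $\partial_x$ to $[x,A]+[y,B]=0$ gives $x\,\partial_xA=A-y\,\partial_xB$. Since $\tr A=0$, we get $\ddiv(A,B)=\tr\big(y(\partial_yB-\partial_xB)\big)$. Moreover, $\partial_y\psi=\theta(\partial_yB-\partial_xB)$. So $\theta$ turns the second equation into
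\begin{equation}\label{diveq}
\tr(y\,\partial_y\psi)=\kappa\,\tr\big((x+y)^k-x^k+(-y)^k\big)\quad\text{for some }\kappa\in\K.
\end{equation}
These two conditions are the definition of $\krv'$ in \cite{ALR}, where the first generator is called $z$. We will use only \eqref{diveq}. All the defining equations are homogeneous, so we may work in one weight at a time.

\section{Surjectivity of $\grt_1\to\krv'$ in depth $2$.}

\subsection{Translation into polynomials.}\label{translation}
Put $y_i=\ad_x^iy$, and define a linear map $\K[a,b]\to{\rm Ass}_2$ by
\[ \la a^ib^j\ra=y_iy_j . \]
The Lie elements of $y$-degree 2 are spanned by the brackets $[y_i,y_j]$. Hence those of weight $n+2$ have the form $\la p\ra$, where $p$ is homogeneous of degree $n$ and {\em antisymmetric}: $p(a,b)=-p(b,a)$. From now on,
\[ c=-a-b. \]

\begin{lem}\label{symmetry}
Let $\psi\in\krv'^{(2)}$ have weight $n+2$, and write $\psi\equiv\la p\ra$ as above. Then $p(a,b)=p(b,c)=p(c,a)$. If $n$ is odd, then $p=0$.
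\end{lem}

{\it Proof:} In $y$-degree 1, equation \eqref{diveq} reads $0=k\kappa\tr(x^{k-1}y)$ with $k=n+2$. So $\kappa=0$, and therefore $\tr(y\,\partial_y\la p\ra)=0$.

Encode the word $yx^ryx^s$ by the monomial $u^rv^s$. The only word of $y_j$ which ends in $y$ is $x^jy$, so $y\,\partial_y(y_iy_j)=y\,y_i\,x^j$, and this is encoded by $(u-v)^iv^j$. Thus $y\,\partial_y\la p\ra$ is encoded by
\begin{equation}\label{defF}
F(u,v)=p(u-v,v).
\end{equation}
The cyclic words $\tr(yx^ryx^s)$ are indexed by the unordered pairs $\{r,s\}$. The vanishing of the trace therefore means that
\begin{equation}\label{Fanti}
F(u,v)=-F(v,u).
\end{equation}
In terms of $p$, this says $p(a,b)=-p(-a,a+b)=p(a+b,-a)$. Iterating the last substitution, we get
\[ p(a,b)=p(-c,-a)=p(b,c)=p(-a,-b)=p(c,a), \]
which gives both claims. \qed

\begin{lem}\label{bracket}
For even $i,j\geq2$ we have
\[ \{\sigma_{i+1},\sigma_{j+1}\}\equiv\big\la\, a^i(b^j-c^j)+b^i(c^j-a^j)+c^i(a^j-b^j)\,\big\ra . \]
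\end{lem}

{\it Proof:} The left side is congruent to $\{y_i,y_j\}$. The Leibniz rule gives $\ad_x\la p\ra=\la(a+b)p\ra$. As $j$ is even,
\[ D_{y_i}y_j=\ad_x^j[y_0,y_i]=\la c^j(b^i-a^i)\ra . \]
Hence $\{y_i,y_j\}=\la c^j(b^i-a^i)-c^i(b^j-a^j)+a^ib^j-a^jb^i\ra$, and it remains to regroup the six terms. \qed

\subsection{Expansion in differences.}

\begin{lem}\label{difference}
Let $p$ be homogeneous of even degree $n$, and suppose that $p(a,c)=-p(a,b)$. Then there are $\lambda_j\in\K$ such that
\begin{equation}\label{expansion}
p(a,b)=\sum_{j=2,4,\ldots,n}\lambda_j\,a^{n-j}(b^j-c^j).
\end{equation}
\end{lem}

{\it Proof:} Let $p\neq0$ have degree $d$ in $b$. The substitution $b\mapsto-a-b$ exchanges $b$ and $c$, and multiplies the coefficient of $a^{n-d}b^d$ in $p$ by $(-1)^d$. So $d$ is odd, and $j=d+1$ is even and at most $n$. The polynomial $a^{n-j}(b^j-c^j)$ also satisfies the hypothesis, and its term of highest degree in $b$ is $-j\,a^{n-d}b^d$. Subtracting a multiple of it from $p$ lowers the degree in $b$, and we conclude by induction. \qed

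\subsection{Construction of the preimage.}\label{surjection}

\begin{thm}\label{main}
Every $\psi\in\krv'^{(2)}$ of weight $k$ is congruent, modulo depth $3$, to a linear combination of the brackets $\{\sigma_m,\sigma_{m'}\}$ with $m+m'=k$. In particular, the inclusion $\grt_1\subset\krv'$ induces an isomorphism
\[ \grt_1^{(2)}/\grt_1^{(3)}\ \cong\ \krv'^{(2)}/\krv'^{(3)} . \]
\end{thm}

{\it Proof:} Write $\psi\equiv\la p\ra$ with $p$ antisymmetric of degree $n=k-2$. By Lemma \ref{symmetry} we may assume that $n$ is even, and we have $p(a,c)=-p(c,a)=-p(a,b)$. So $p$ has an expansion \eqref{expansion}. Sum it over the three cyclic permutations of $(a,b,c)$. They fix $p$ by Lemma \ref{symmetry}, so with $i=n-j$ we obtain
\[ 3p=\sum_{j=2,4,\ldots,n}\lambda_j\big(a^i(b^j-c^j)+b^i(c^j-a^j)+c^i(a^j-b^j)\big). \]
The term with $i=0$ vanishes. Lemma \ref{bracket} identifies the others:
\begin{equation}\label{preimage}
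\psi\equiv\frac13\sum_{j=2,4,\ldots,n-2}\lambda_j\,\{\sigma_{n-j+1},\sigma_{j+1}\}.
\end{equation}
The right side lies in $\grt_1^{(2)}$, which proves surjectivity. The map is injective because $\grt_1\cap\krv'^{(3)}=\grt_1^{(3)}$. \qed

\begin{exm}{\rm
In weight 8, take $\la p\ra=2[y_5,y_1]+5[y_4,y_2]$. The procedure of Lemma \ref{difference} gives
\[ p=\tfrac13(b^6-c^6)-\tfrac53\,a^2(b^4-c^4)+\tfrac43\,a^4(b^2-c^2). \]
The right side of \eqref{preimage} is then $-\frac59\{\sigma_3,\sigma_5\}+\frac49\{\sigma_5,\sigma_3\}=\{\sigma_5,\sigma_3\}$.}
\end{exm}

\subsection{Two consequences.}
The introduction of \cite{ALR} phrases the result as an equality of the two Lie algebras modulo depth 3. To obtain this form, one also has to know that $\krv'$ has no elements of depth 1 and even weight. This fact is known (see \cite{FKRS}), and we include a proof.

\begin{cor}
We have $\krv'=\big(\K(x+y)\oplus\grt_1\big)+\krv'^{(3)}$. Equivalently, $\krv$ and $\K t\oplus\nu(\grt_1)$ agree modulo depth $3$.
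\end{cor}

{\it Proof:} Let $\psi\in\krv'$ have weight $k\geq2$, and write $\psi\equiv\mu\,y_{k-1}+\la p\ra$ with $p$ antisymmetric. If $k$ is odd, apply Theorem \ref{main} to $\psi-\mu\sigma_k$. If $k$ is even, we show that $\mu=0$, so that the theorem applies to $\psi$. In $y$-degree 1, equation \eqref{diveq} gives $\mu=k\kappa$.

Now consider \eqref{diveq} in $y$-degree 2. For $k=2$ it reads $0=2\kappa\tr(y^2)$, so $\kappa=0$. For $k\geq4$, use the encoding \eqref{defF} to compare first the sums of all coefficients, and then the coefficients of $\tr(y^2x^{k-2})$:
\[ p(0,1)=\tbinom k2\kappa,\qquad p(1,0)+p(-1,1)=k\kappa . \]
Since $p$ is antisymmetric of even degree, $p(-1,1)=0$ and $p(0,1)+p(1,0)=0$. Adding the two equations gives $\kappa=0$. \qed

\medskip
The dimension formulas of \cite{ALR}, \cite{Ih} and \cite{G} can now be read off.

\begin{cor}
Let $k\geq4$ be even. In weight $k$, both spaces in Theorem \ref{main} have dimension $\left[\frac{k-2}6\right]$. The brackets $\{\sigma_m,\sigma_{m'}\}$ with $m<m'$ and $m+m'=k$ satisfy exactly $\left[\frac{k-4}4\right]-\left[\frac{k-2}6\right]$ independent linear relations modulo depth $3$.
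\end{cor}

{\it Proof:} The map $p\mapsto\la p\ra$ is injective, since \eqref{defF} recovers $p$. The polynomials in Lemma \ref{bracket} are alternating in $a,b,c$. The expansion and averaging in the proof of Theorem \ref{main} apply to any alternating polynomial of degree $k-2$, so these polynomials span all such. The alternating polynomials on the plane $a+b+c=0$ have the basis
\[ (a-b)(b-c)(c-a)\,(ab+bc+ca)^r(abc)^s,\qquad r,s\geq0 . \]
The equation $3+2r+3s=k-2$ has $\left[\frac{k-2}6\right]$ solutions, and there are $\left[\frac{k-4}4\right]$ brackets. \qed

\section{Injectivity of the $q$-divergence in depth $2$.}\label{qsection}

Let $q$ be a root of unity of order $l\geq2$, and let the weight $k$ be divisible by $l$.

\subsection{The twisted functional equation.}

\begin{lem}\label{qlemma}
Let $\psi\in\grt_1^{(2)}$ have weight $k$, write $\psi\equiv\la p\ra$, and define $F$ by \eqref{defF}. If $\qdiv(\nu(\psi))\equiv0$, then
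\begin{equation}\label{Fq}
F(u,v)=-q\,F(qv,u).
\end{equation}
\end{lem}

{\it Proof:} By Lemma \ref{symmetry} we may assume that $k$ is even. Let $\nu(\psi)=(A,B)$. Then $B=\psi(-x-y,y)\equiv\psi(-x,y)\equiv\psi$, and \eqref{hex} gives $A=B-\psi\equiv0$. So the hypothesis says that $\qtr(y\,\partial_y\la p\ra)=0$.

Let $\rho$ move the first letter of a word of length $k$ to the end. The kernel of $\qtr$ is the image of $1-q\rho$. Since $(q\rho)^k=1$, this kernel is annihilated by $N=\sum_{m=0}^{k-1}(q\rho)^m$. The part of $N(yx^ryx^s)$ which begins with $y$ is
\[ yx^ryx^s+q^{r+1}\,yx^syx^r . \]
Hence the part of $N(y\,\partial_y\la p\ra)$ which begins with $y$ is encoded by $F(u,v)+qF(qv,u)$, and this polynomial vanishes. \qed

\subsection{The mean of the roots.}

\begin{thm}\label{qthm}
Let $\psi\in\grt_1^{(2)}$ have weight divisible by $l$. If the component of $\qdiv(\nu(\psi))$ of $y$-degree $2$ vanishes, then $\psi\in\grt_1^{(3)}$.
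\end{thm}

{\it Proof:} Both entries $\theta(\psi)-\psi$ and $\theta(\psi)$ of $\nu(\psi)$ have depth at least 2, so Lemma \ref{qlemma} applies. Equations \eqref{Fq} and \eqref{Fanti} give $F(u,v)=qF(u,qv)$. Suppose that $p\neq0$. Then $g(w)=F(1,w)=p(1-w,w)$ is a nonzero polynomial with
\[ g(1-w)=-g(w),\qquad g(w)=q\,g(qw). \]
By the first equation, $g$ is not constant, and its roots in an algebraic closure of $\K$, counted with multiplicity, have mean $1/2$. By the second, this mean is unchanged under multiplication by $q$. This contradicts $q\neq1$. \qed

\begin{rem}{\rm
In \cite{ALR}, Theorem \ref{qthm} is derived from a stronger statement: for a homogeneous antisymmetric $p$, equation \eqref{Fq} forces $p=0$ even without \eqref{Fanti}. The eigenvalue method used there can also be shortened by looking at roots. If $p\neq0$, the zeros of $F$ on the projective line with coordinate $w=v/u$ form a finite set. This set contains $1/2$ and is stable under $w\mapsto1-w$ and $w\mapsto1/(qw)$, hence under $M(w)=(qw-1)/(qw)$. The matrix of $M$ has trace $q$ and determinant $q$. Since $q\neq0,4$, the map $M$ has two fixed points, both different from $1/2$. Some positive power of $M$ fixes $1/2$ as well, and so is the identity. Thus the ratio $\zeta$ of the eigenvalues is a root of unity, and $2+\zeta+\zeta^{-1}=q^2/q=q$. In a complex embedding of $\mathbb{Q}(\zeta)$ the left side is real and nonnegative, which forces $q=1$.}
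\end{rem}

\end{document}
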